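\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Char}{\mathrm{char}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\pf}{\noindent\textsl{Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{pr}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}

\title{DECOMPOSITION GROUPS ABOVE $p$ AND GREENBERG'S GENERALIZED CONJECTURE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ be a Galois number field in which complex conjugation has $N$ conjugates, and let $p$ be a prime whose local degree in $K$ lies between $50$ and $N/20$.
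Let $X$ be the unramified Iwasawa module of the compositum of all $\Z_p$-extensions of $K$.
We prove that the characteristic ideal of $X$ does not vanish at the trivial character, and we deduce the weak form of Greenberg's generalized conjecture for $K$ and $p$.
Then we prove the conjecture itself when $K$ is moreover $p$-rational, of class number prime to $p$.
We assume no conjecture on $p$-adic logarithms.
\end{abstract}

\section{Introduction.}

Let $p$ be a prime number, and let $K$ be a finite Galois extension of $\Q$, of degree $n$ and group $G$.
Let $S$ be the set of primes of $K$ above $p$, let $s:=\#S$, and let $n_p:=n/s$ be their common local degree.
We choose a complex conjugation $c\in G$.
We write $N$ for the number of its conjugates, and $z:=n/N$ for the order of its centralizer.

Let $\widetilde K$ be the compositum of the $\Z_p$-extensions of $K$.
We set
\[\Gamma:=\Gal(\widetilde K/K)\simeq\Z_p^d\quad\text{and}\quad\Lambda:=\Z_p[[\Gamma]]\simeq\Z_p[[T_1,\dots,T_d]],\]
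and we denote by $I$ the kernel of the augmentation $\Lambda\to\Z_p$.
For $v\in S$, let $D_v\subseteq\Gamma$ be the decomposition group of $v$.
Let $L$ be the maximal unramified abelian pro-$p$-extension of $\widetilde K$, and let $X:=\Gal(L/\widetilde K)$.
By \cite{Gr73}, $X$ is a finitely generated torsion $\Lambda$-module.
The prime divisors of its characteristic ideal $\Char(X)$ are the primes of height one in its support.
A finitely generated $\Lambda$-module is pseudo-null if all the primes in its support have height at least two.

Let $\cG$ be the Galois group of the maximal pro-$p$-extension of $K$ unramified outside $p$.
The field $K$ is $p$-rational if $\cG$ is a free pro-$p$ group (see \cite{MN}).
In that case $\cG^{\mathrm{ab}}$ is torsion-free.

Greenberg's generalized conjecture \cite[Conjecture 3.5]{Gr01} asserts that $X$ is pseudo-null, for every number field and every $p$.
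Its weak form asserts that if $X\neq0$, then $X$ has a nonzero pseudo-null submodule (see for instance \cite{Mu}).
Minardi \cite{Mi} proved the conjecture for imaginary quadratic fields of class number prime to $p$.
Under various hypotheses, it was then proved by Itoh for imaginary abelian quartic fields \cite{It}, by Fujii for CM fields in which $p$ splits completely \cite{Fu}, and by Kataoka for complex cubic fields \cite{Ka}.
McCallum \cite{Mc} and Sharifi \cite{Sh} treated $\Q(\mu_p)$ for many irregular primes.
For recent work on CM fields, see Yanagisawa \cite{Ya}.
In these cases the units have small rank or essentially come from a real subfield, which gives control of the groups $D_v$.
In general the relative position of the $D_v$ depends on ranks of matrices of $p$-adic logarithms, and even $d$ is unknown.
Here we consider fields which are far from being CM, namely those for which
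\begin{equation}\label{H}
50\;\leq\;n_p\;\leq\;N/20 .
\end{equation}

\begin{theo}\label{main}
Assume (\ref{H}).

$\mathrm{(i)}$ The ideal $\Char(X)$ is not contained in $I$.

$\mathrm{(ii)}$ The maximal pseudo-null submodule of $X$ needs at least $n^2/10$ generators.
In particular, the weak form of Greenberg's generalized conjecture holds for $K$ and $p$.

$\mathrm{(iii)}$ If $p$ does not divide the class number of $K$, and if $\cG^{\mathrm{ab}}$ is torsion-free (for instance if $K$ is $p$-rational), then $X$ is pseudo-null.
\end{theo}

For example, let $K$ be the Galois closure of a totally imaginary field of degree $k\geq10$, and suppose that $G$ is the symmetric group $S_k$.
Then $N=1\cdot3\cdots(k-1)\geq20\cdot3^{k/3}$, and the elements of $G$ have order at most $3^{k/3}$.
So (\ref{H}) holds at every unramified prime whose Frobenius has order at least $50$.
The same is true if $G\simeq\mathrm{PGL}_2(\mathbb F_q)$, $q\geq41$ is prime, and $c$ is the class of $\mathrm{diag}(1,-1)$.
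Indeed $N=q(q+1)/2$ in that case, and the orders are at most $q+1$.
Such fields are cut out by the $q$-torsion of elliptic curves.
In both families, the density of the primes covered by (i) and (ii) tends to $1$ as the degree grows.

We do not obtain the full conjecture under (\ref{H}) alone.
Gras \cite{Gra} conjectures that a given field is $p$-rational for all large $p$, but this is open, and we have not verified the hypotheses of (iii) in a numerical example.
Moreover (\ref{H}) excludes CM fields and totally split primes.

For $T\subseteq S$, let $\rho(T)$ be the $\Z_p$-rank of $\sum_{v\in T}D_v$.
We derive Theorem \ref{main} from the estimate
\begin{equation}\label{key}
\rho(T)\;\geq\;\frac{\#T}{s}\,d+2\qquad\text{for all }T\text{ with }\emptyset\neq T\neq S .
\end{equation}
Without the term $2$, this follows from the action of $G$.
To gain that term, we reduce to blocks of imprimitivity and apply the theorem of Waldschmidt and Roy to a part of the regulator matrix.
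That theorem was combined with the Galois structure of the units by Laurent \cite{La} and Maksoud \cite{Ma}, in order to bound the Leopoldt and Gross defects.
From (\ref{key}) we construct a $\Z_p^2$-extension $K'/K$ with the two following properties (see Proposition \ref{plane}).

$\mathrm{(a)}$ Only finitely many primes of $K'$ lie above $p$.

$\mathrm{(b)}$ Up to finite index, $\Gal(\widetilde K/K')$ is generated by elements of the groups $D_v$.

The theorem follows by descent from $\widetilde K$ to $K'$.
As a by-product, the analogue of the Gross--Kuz'min conjecture holds for a generic $\Z_p$-extension of $K$ (Corollary \ref{GK}).

We assume (\ref{H}) from now on.
Then $K$ is totally imaginary, and
\begin{equation}\label{num}
N\geq1000,\qquad z\geq2,\qquad n\geq2000,\qquad s\geq20z\geq40 .
\end{equation}

\section{Submodular functions.}

Let $\Omega$ be a finite set.
A real function $\varphi$ on the subsets of $\Omega$ is submodular if
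\begin{equation}\label{sub}
\varphi(T\cup U)+\varphi(T\cap U)\leq\varphi(T)+\varphi(U)
\end{equation}
for all $T$ and $U$.
Then $T\mapsto\varphi(\Omega\setminus T)$ is also submodular.
If $(V_v)_{v\in\Omega}$ are subspaces of a finite dimensional vector space, then $T\mapsto\dim\sum_{v\in T}V_v$ is submodular.
For $k\in\mathbb R^\Omega$, we set $k(T):=\sum_{v\in T}k_v$.
We shall use two classical theorems.

\begin{theo}[Rado \cite{Ra}]\label{rado}
Let $(V_v)_{v\in\Omega}$ be as above, and let the $k_v$ be nonnegative integers such that $k(T)\leq\dim\sum_{v\in T}V_v$ for all $T$.
Then one can choose $k_v$ vectors in each $V_v$ so that the whole family is linearly independent.
\end{theo}

\begin{theo}[Edmonds \cite{Ed}, see also {\cite[Chapters 46 and 49]{Sc}}]\label{edmonds}
For $i=1,2$, let $\Omega_i\subseteq\Omega$, and let $\varphi_i$ be an integer valued function on the nonempty subsets of $\Omega_i$, which satisfies (\ref{sub}) whenever $T\cap U\neq\emptyset$.
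Then every vertex of the polyhedron
\[\left\{k\in\mathbb R_{\geq0}^\Omega\;:\;k(T)\leq\varphi_i(T)\text{ for }i=1,2\text{ and }\emptyset\neq T\subseteq\Omega_i\right\}\]
has integer coordinates.
\end{theo}

In the next two lemmas, a group acts transitively on $\Omega$, and $\varphi$ is an invariant submodular function with $\varphi(\emptyset)=0$.
We set
\[\Delta_\varphi(T):=\varphi(T)-\frac{\#T}{\#\Omega}\,\varphi(\Omega).\]
This function is invariant and submodular, and it vanishes at $\emptyset$ and at $\Omega$.

\begin{lm}\label{sym}
For all $T\subseteq\Omega$, we have $\Delta_\varphi(T)\geq0$.
\end{lm}

\pf
By (\ref{sub}), the union of two sets which minimize $\Delta_\varphi$ also minimizes it.
The union of all such sets is invariant, hence it is $\emptyset$ or $\Omega$.
So the minimum is $0$.
\epf

The next proof is the argument on atoms from the theory of vertex-transitive graphs, due to Mader and Watkins (see \cite{Wat}).

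\begin{lm}\label{atom}
Assume $\#\Omega\geq2$, and let $\mu$ be the minimum of $\Delta_\varphi$ on the nonempty proper subsets of $\Omega$.
There is an invariant partition of $\Omega$ into $m\geq2$ blocks with the following property.
If $T$ is a union of $j$ blocks and $1\leq j\leq m/2$, then
\[\Delta_\varphi(\Omega\setminus T)\leq(m-j)\mu .\]
\end{lm}

\pf
Consider the pairs $(\psi,B)$, where $\psi$ is one of the functions $T\mapsto\Delta_\varphi(T)$ and $T\mapsto\Delta_\varphi(\Omega\setminus T)$, and $B$ is a nonempty proper subset with $\psi(B)=\mu$.
We choose one with $\#B$ minimal.
Then $\#B\leq\#\Omega/2$.
If a translate $gB$ meets $B$, then $B\cup gB\neq\Omega$, and so
\[\psi(B\cap gB)\leq2\mu-\psi(B\cup gB)\leq\mu .\]
By minimality, $gB=B$.
Hence the translates of $B$ form a partition of $\Omega$ into $m\geq2$ blocks.
By (\ref{sub}), $\psi$ is at most $i\mu$ on a union of $i$ blocks.
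So $\Delta_\varphi(\Omega\setminus T)$ is at most $(m-j)\mu$ for the first choice of $\psi$, and at most $j\mu$ for the second.
Finally $j\mu\leq(m-j)\mu$, because $\mu\geq0$ by Lemma \ref{sym}.
\epf

\section{Logarithms of units.}

We fix embeddings $K\subset\Qb\subset\mathbb C_p$, and we let $\fp\in S$ be the prime which they define.
Let $\mathcal L\subset\mathbb C_p$ be the $\Qb$-vector space spanned by the $p$-adic logarithms of the algebraic numbers which are $p$-adic units.
Brumer's theorem \cite{Br} states that the logarithms of multiplicatively independent such numbers are linearly independent over $\Qb$.

Let $A$ and $B$ be finite dimensional $\Qb$-vector spaces, and let $\beta:A\times B\to\mathcal L$ be bilinear.
We write $\rk(\beta)$ for the rank over $\mathbb C_p$ of a matrix of $\beta$.
For a subspace $A'\subseteq A$, let $A'^\perp\subseteq B$ be its orthogonal, and let $\ell(A'):=\dim\left(B/A'^\perp\right)$.

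\begin{theo}[Waldschmidt \cite{Wal}, Roy {\cite[Corollary 1]{Ro}}]\label{roy}
Let $\theta\geq0$.
If $\ell(A')\geq\theta\dim A'$ for every subspace $A'\subseteq A$, then
\[\rk(\beta)\geq\frac{\theta}{1+\theta}\dim A .\]
\end{theo}

\begin{lm}\label{defect}
Let $\theta\geq0$ and $\varepsilon\in\mathbb R$.
If $\ell(A')\geq\theta\dim A'-\varepsilon$ for every subspace $A'\subseteq A$, then
\[\rk(\beta)\geq\frac{\theta\dim A-\varepsilon}{1+\theta}.\]
\end{lm}

\pf
Taking $A'=0$ shows that $\varepsilon\geq0$.
We use induction on $\dim A$.
By Theorem \ref{roy}, we may assume that the minimum $\theta_0$ of $\ell(A')/\dim A'$ over the nonzero subspaces is less than $\theta$.
Let it be attained at $A_0$.
Again by Theorem \ref{roy}, the pairing on $A_0\times B/A_0^\perp$ has rank at least
\[\frac{\ell(A_0)}{1+\theta_0}\geq\frac{\ell(A_0)}{1+\theta}.\]
For the pairing on $A/A_0\times A_0^\perp$, the orthogonal of $A'/A_0$ has codimension $\ell(A')-\ell(A_0)$.
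So this pairing satisfies the hypothesis with $\varepsilon-\theta\dim A_0+\ell(A_0)$ in place of $\varepsilon$.
By induction, its rank is at least
\[\frac{\theta\dim A-\varepsilon-\ell(A_0)}{1+\theta}.\]
These two pairings give the diagonal blocks of a block triangular matrix of $\beta$, and we add the two bounds.
\epf

Let $H$ be a subgroup of $G$, and let $M\subset K^\times$ be a finitely generated $H$-stable group of elements which are units at $\fp$.
By Brumer's theorem, the logarithm extends to an injective $\Qb$-linear map $\log:\Qb\otimes M\to\mathcal L$.
We consider the pairing
\begin{equation}\label{pairing}
\Qb[H]\times(\Qb\otimes M)\longrightarrow\mathcal L,\qquad(a,u)\longmapsto\log(au).
\end{equation}

\begin{lm}\label{ideal}
Let $A'$ be a subspace of $\Qb[H]$, and let $J$ be the left ideal which it generates.
Then for the pairing (\ref{pairing}) we have $\ell(A')=\dim\Hom_H(J,\Qb\otimes M)$.
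\end{lm}

\pf
Since $\log$ is injective, $A'^\perp$ is the subspace annihilated by $J$.
Write $J=\Qb[H]e$, with $e$ an idempotent.
Then $A'^\perp$ is the kernel of $e$, and $e(\Qb\otimes M)\simeq\Hom_H(J,\Qb\otimes M)$.
\epf

For $T\subseteq S$, let $E_T$ be the group of elements of $K^\times$ which are units outside $T$.
We set $G_T:=\{g\in G:g^{-1}\fp\in T\}$, a set with $n_p\#T$ elements.
Let $R(T)$ be the rank of the matrix
\[\big(\log(gu)\big)_{g\in G_T,\;u\in E_{S\setminus T}}.\]
We recall the theorem of Dirichlet and Herbrand.
If $T$ is stable under $H$, then $\Qb\oplus(\Qb\otimes E_T)$ is the permutation representation of $H$ on the union of $T$ and the infinite places.

\begin{pr}\label{part}
Let $T\subseteq S$ be nonempty, and let $t:=\#T/s$.
Then
\[R(T)\geq\frac{t\left(n-\sqrt{nz}-2\right)}{1+2t}.\]
\end{pr}

\pf
We take $H=G$ and $M=E_\emptyset$.
We restrict (\ref{pairing}) to the space $A$ spanned by $G_T$, which has dimension $tn$.
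The rank of this restriction is at most $R(T)$.
Let $A'\subseteq A$, and let $J:=\Qb[G]A'$.

For $U\subseteq G$, let $\varphi(U)$ be the dimension of the projection of $J$ on the coordinates in $U$.
It is the dimension of the span of the corresponding linear forms on $J$, so $\varphi$ is submodular.
It is invariant under left translations.
By Lemma \ref{sym}, we have $\varphi(G\setminus G_T)\geq(1-t)\dim J$.
The space $A'$ lies in the kernel of this projection, and so
\begin{equation}\label{dimJ}
\dim A'\leq t\dim J .
\end{equation}

Let $\chi_J=\sum_\chi k_\chi\chi$ be the character of $J$, the sum being over the irreducible characters of $G$.
We have $k_\chi\leq\chi(1)$ and $\sum_\chi\chi(c)^2=z$.
Hence $|\chi_J(c)|\leq\sqrt{nz}$ by the Cauchy--Schwarz inequality.
The infinite places form the $G$-set $G/\langle c\rangle$, and the trivial representation occurs at most once in $J$.
So Lemma \ref{ideal} and (\ref{dimJ}) give
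\[\ell(A')\;\geq\;\frac{\dim J+\chi_J(c)}{2}-1\;\geq\;\frac{\dim A'}{2t}-\frac{\sqrt{nz}}{2}-1 .\]
We conclude by Lemma \ref{defect}, with $\theta=1/(2t)$ and $\varepsilon=1+\sqrt{nz}/2$.
\epf

For $t=1/2$ this bound is less than $n/4$, which will not be enough.
In that case we also use the elements of $E_{S\setminus T}$ which are not units.

\begin{pr}\label{half}
Let $S=T\sqcup T'$ be a $G$-invariant partition into two blocks, with $\fp\in T$.
Then
\[R(T)\geq\frac n4-\frac z8+\frac{s-2}{24}.\]
\end{pr}

\pf
The stabilizer $H$ of $T$ has index $2$ in $G$, and $G_T=H$.
So $R(T)$ is the rank of (\ref{pairing}) for $M=E_{T'}$.
For an irreducible representation $\tau$ of $H$, let $x_\tau$ be its dimension, and let $m_\tau$ be its multiplicity in $\Qb\otimes M$.
The pairing is the orthogonal sum of its restrictions to the isotypic components.
If a subspace $A'$ generates a left ideal isomorphic to $\tau^k$, then $\dim A'\leq kx_\tau$, and $\ell(A')=km_\tau$ by Lemma \ref{ideal}.
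We apply Theorem \ref{roy} to each component, with $\theta=m_\tau/x_\tau$, and we obtain
\begin{equation}\label{sumF}
R(T)\geq\sum_\tau F_\tau(m_\tau),\qquad\text{where}\quad F_\tau(a):=\frac{x_\tau^2\,a}{a+x_\tau}.
\end{equation}

Let $a_\tau$ and $b_\tau$ be the multiplicities of $\tau$ in the permutation representations on the infinite places and on $T'$.
There are at most two $H$-orbits of infinite places, and $T'$ is a single orbit.
Hence $a_\tau\leq2x_\tau$ and $b_\tau\leq x_\tau$.
We have $m_1=a_1$, and $m_\tau=a_\tau+b_\tau$ for $\tau\neq1$.

Set $y_\tau:=a_\tau-x_\tau$.
Then $\sum x_\tau y_\tau=0$, since there are $n/2=\#H$ infinite places.
An element $g\neq1$ of $G$ fixes $z/2$ infinite places if it is conjugate to $c$, and none otherwise.
By orthogonality of characters,
\[\sum_\tau y_\tau^2\leq\frac2n\cdot N\cdot\frac{z^2}{4}=\frac z2 .\]
Moreover
\[F_\tau(a_\tau)=\frac{x_\tau^2}{2}+\frac{x_\tau y_\tau}{4}-\frac{x_\tau y_\tau^2}{4(a_\tau+x_\tau)}\geq\frac{x_\tau^2}{2}+\frac{x_\tau y_\tau}{4}-\frac{y_\tau^2}{4},\]
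so that $\sum_\tau F_\tau(a_\tau)\geq n/4-z/8$.
Finally
\[F_\tau(a_\tau+b_\tau)-F_\tau(a_\tau)=\frac{x_\tau^3\,b_\tau}{(a_\tau+x_\tau)(a_\tau+b_\tau+x_\tau)}\geq\frac{x_\tau b_\tau}{12},\]
and $\sum_{\tau\neq1}x_\tau b_\tau=s/2-1$.
The proposition now follows from (\ref{sumF}).
\epf

\section{Ranks of decomposition groups.}

The group $G$ acts on $\Gamma$ and permutes the $D_v$.
So $\rho$ is an invariant submodular function on the subsets of $S$.
We write $\Delta:=\Delta_\rho$.

For $v\in S$, let $V_v$ be the tensor product of $\Q_p$ with the pro-$p$-completion of $K_v^\times$.
Its dimension is $n_p+1$.
We set $V_T:=\bigoplus_{v\in T}V_v$, and we let $\cE$ be the image of $\Q_p\otimes E_S$ in $V_S$.
Class field theory gives an isomorphism
\begin{equation}\label{cft}
V_S/\cE\simeq\Q_p\otimes_{\Z_p}\Gamma,
\end{equation}
under which the image of $V_v$ is $\Q_p\otimes_{\Z_p}D_v$.
In particular $\rho(S)=d$.
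Also $\dim\cE=n+s-d\leq n/2-1+s$, so that $d\geq n/2+1$.

\begin{lm}\label{dual}
Let $T\subseteq S$ and $t:=\#T/s$.
Then $\Delta(S\setminus T)\geq R(T)-t(n/2-1)$.
\end{lm}

\pf
Let $\cE_T$ be the projection of $\cE$ on $V_T$.
By (\ref{cft}),
\[d-\rho(S\setminus T)=\dim V_T-\dim\cE_T=t(n+s)-\dim\cE_T,\]
that is, $\Delta(S\setminus T)=\dim\cE_T-t\dim\cE$.
The valuations at $T$ map $\Q_p\otimes E_S$ onto $\Q_p^T$, with kernel $\Q_p\otimes E_{S\setminus T}$.
The image of this kernel in $V_T$ lies in the span of the local units, and taking logarithms shows that its dimension is $R(T)$.
Hence $\dim\cE_T=ts+R(T)$, and the lemma follows from the bound on $\dim\cE$.
\epf

\begin{pr}\label{gap}
The estimate (\ref{key}) holds.
\end{pr}

\pf
We apply Lemma \ref{atom} to $\rho$.
With the notation of that lemma, we have to show that $\mu\geq2$.

Suppose first that $m\geq3$.
Let $T$ be a union of $j:=\lfloor m/3\rfloor$ blocks.
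Then $t:=j/m$ lies in $[1/5,1/3]$.
By (\ref{num}),
\[\frac{\sqrt{nz}+2}{n}=\frac1{\sqrt N}+\frac2n\leq\frac1{30}.\]
So Lemma \ref{dual} and Proposition \ref{part} give
\[(1-t)m\mu\;\geq\;\Delta(S\setminus T)\;\geq\;\frac{29\,tn}{30(1+2t)}-\frac{tn}{2}\;=\;\frac{t(7-15t)\,n}{15(1+2t)}\;\geq\;\frac{(1-t)\,n}{25}.\]
The last inequality is equivalent to $(3t-1)(23t-3)\leq0$, which is true on our interval.
Since $n/m\geq n/s=n_p\geq50$, we get $\mu\geq2$.

Suppose now that $m=2$, and let $T$ be the block containing $\fp$.
By Lemma \ref{dual}, Proposition \ref{half} and (\ref{num}),
\[\Delta(S\setminus T)\;\geq\;\frac12-\frac z8+\frac{s-2}{24}\;\geq\;\frac12+\frac{17z-2}{24}\;>\;\frac32 .\]
But $\Delta(S\setminus T)=\rho(S\setminus T)-d/2$ belongs to $\frac12\Z$.
Hence $\mu\geq\Delta(S\setminus T)\geq2$.
\epf

We set $\Gamma_0:=\sum_{v\in S}D_v$.
This is an open subgroup of $\Gamma$.
It equals $\Gamma$ if $p$ does not divide the class number of $K$.

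\begin{pr}\label{plane}
Fix $v_0\in S$.
There is a $\Z_p$-basis $x_1,\dots,x_d$ of $\Gamma_0$ with the following properties.
Each $x_i$ belongs to one of the $D_v$, and $x_1,x_2\in D_{v_0}$.
For every $w\in S$, the module generated by $D_w$ and $x_3,\dots,x_d$ has rank $d$.
\end{pr}

\pf
Let $\bar\rho(T)$ be the dimension of the image of $\sum_{v\in T}D_v$ in $\Gamma_0/p\Gamma_0$.
This function is invariant and submodular, and we have $\bar\rho\leq\rho$ and $\bar\rho(S)=d$.
Consider the polytope of those $k\in\mathbb R_{\geq0}^S$ such that
\begin{equation}\label{poly}
k(T)\leq\bar\rho(T)\ \text{ for all }T,\qquad k(T)\leq\rho(T)-2\ \text{ for }\emptyset\neq T\subseteq S\setminus\{v_0\}.
\end{equation}
By Lemma \ref{sym} and Proposition \ref{gap}, it contains the vector whose coordinates all equal $d/s$.
So its face $k(S)=d$ is not empty.
By Theorem \ref{edmonds}, this face contains a point $k$ with integer coordinates.
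Taking $T=S\setminus\{v_0\}$ in (\ref{poly}), we see that $k_{v_0}\geq2$.

We write the elements of $\mathcal P:=\prod_vD_v^{k_v}$ as tuples $(x_1,\dots,x_d)$, numbered so that $x_1,x_2\in D_{v_0}$.
The tuples which are bases of $\Gamma_0$ form a $p$-adically open subset $\mathcal U$ of $\mathcal P$.
It is not empty, by Theorem \ref{rado} applied in $\Gamma_0/p\Gamma_0$.

Let $w\neq v_0$.
Let $k'$ be obtained from $k$ by subtracting $2$ at $v_0$ and adding $2$ at $w$.
If $v_0\in T$, then $k'(T)\leq k(T)\leq\rho(T)$.
If $T$ is nonempty and $v_0\notin T$, then $k'(T)\leq k(T)+2\leq\rho(T)$.
We apply Theorem \ref{rado} to $k'$, in $\Q_p\otimes_{\Z_p}\Gamma$.
It provides $y_w,y_w'\in D_w$ such that $\det(y_w,y_w',x_3,\dots,x_d)$ is a nonzero polynomial function on $\mathcal P$.
The product of these polynomials over $w\neq v_0$ cannot vanish identically on $\mathcal U$.
Any point of $\mathcal U$ where it is nonzero has the required properties.
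\epf

\section{Descent to a $\Z_p^2$-extension.}

We fix a basis as in Proposition \ref{plane}.
Let $W$ be the saturation in $\Gamma$ of the module generated by $x_3,\dots,x_d$, and let $K'$ be the field fixed by $W$.
We set
\[\Gamma':=\Gamma/W\simeq\Z_p^2\quad\text{and}\quad\Lambda':=\Z_p[[\Gamma']].\]
Every $D_v$ has open image in $\Gamma'$, so $K'$ has the properties (a) and (b) of the introduction.

For a field $F$ between $K$ and $\widetilde K$, let $L'_F$ be the maximal unramified abelian pro-$p$-extension of $F$ in which the primes above $p$ split completely.
It is Galois over $K$, and it is contained in $L$.
We set $X'(F):=\Gal(L'_F/F)$ and $X':=X'(K')$.

\begin{lm}\label{coinv}
The module of coinvariants $X'_{\Gamma'}$ is finite.
Under the hypotheses of Theorem \ref{main} (iii), we have $X'=0$.
\end{lm}

\pf
Let $\cH$ be the quotient of $\Gal(L'_{K'}/K)$ which is a central extension of $\Gamma'$ by $X'_{\Gamma'}$.
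The primes above $p$ split completely in $L'_{K'}/K'$.
So a decomposition group $\cH_v\subseteq\cH$ of $v\in S$ maps injectively to $\Gamma'$, with open image.
In particular $\cH_v$ is abelian.

The commutator in $\cH$ defines an alternating bilinear map $\Gamma'\times\Gamma'\to X'_{\Gamma'}$, whose values generate $[\cH,\cH]$.
It vanishes on the image of $\cH_{v_0}$.
Therefore $[\cH,\cH]$ is finite, and it is trivial if $D_{v_0}$ maps onto $\Gamma'$.

The group $\cH^{\mathrm{ab}}$ is a quotient of $\cG^{\mathrm{ab}}$, and the kernel of $\cG^{\mathrm{ab}}\to\Gamma$ is the finite torsion subgroup of $\cG^{\mathrm{ab}}$.
For $i\geq3$, we lift $x_i$ to an element of a decomposition group in $\cG^{\mathrm{ab}}$.
Its image in $\cH^{\mathrm{ab}}$ comes from some $\cH_v$ and is trivial in $\Gamma'$, hence it is trivial.
So $\cH^{\mathrm{ab}}$ has rank $2$, and the group
\[X'_{\Gamma'}/[\cH,\cH]=\mathrm{Ker}\left(\cH^{\mathrm{ab}}\to\Gamma'\right)\]
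is finite.
This proves the first assertion.

Under the hypotheses of (iii), we have $\cG^{\mathrm{ab}}=\Gamma=\Gamma_0$.
Then $x_3,\dots,x_d$ generate $W$, so that $\cH^{\mathrm{ab}}=\Gamma'$.
Also $D_{v_0}$ maps onto $\Gamma'$, since it contains $x_1$ and $x_2$.
Hence $X'_{\Gamma'}=0$, and $X'=0$ by Nakayama's lemma.
\epf

By Lemma \ref{coinv} and Nakayama's lemma, $X'$ is finitely generated over $\Lambda'$.
The next proposition is a form of the usual argument for lifting pseudo-nullity, which goes back to Perrin-Riou \cite{PR} and Minardi \cite{Mi}.

\begin{pr}\label{descent}
Let $P\in\Lambda$ be a prime divisor of $\Char(X)$, and let $\bar P$ be its image in $\Lambda'$.
Every prime $\fq$ of $\Lambda'$ which contains $\bar P$ and has height at most one belongs to the support of $X'$.
\end{pr}

\pf
Restriction to $L'_{K'}$ defines a $\Lambda'$-linear map $X_W\to X'$, which factors as
\[X_W\longrightarrow\Gal(L/K')^{\mathrm{ab}}\longrightarrow X'.\]
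By the Hochschild--Serre sequence, the kernel of the first arrow is a quotient of $H_2(W,\Z_p)=\bigwedge^2W$.
Since $L/K'$ is unramified outside $p$, the kernel of the second arrow is generated by the decomposition groups of the primes of $K'$ above $p$.
There are finitely many such primes.
Since $L/\widetilde K$ is unramified, a decomposition group in $\Gal(L/K')$ is an extension of a closed subgroup of $W$ by a procyclic group.
It follows that the kernel of $X_W\to X'$ is finitely generated over $\Z_p$.
So it is pseudo-null over $\Lambda'$, and $(X_W)_\fq\to X'_\fq$ is injective.

The inverse image of $\fq$ in $\Lambda$ contains $P$, so it belongs to the support of $X$.
As $X_W=\Lambda'\otimes_\Lambda X$, Nakayama's lemma gives $(X_W)_\fq\neq0$.
Hence $X'_\fq\neq0$.
\epf

For a nonzero $\phi\in\Hom(\Gamma,\Q_p)$, let $K_\phi$ be the $\Z_p$-extension of $K$ fixed by the kernel of $\phi$.
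The Gross--Kuz'min conjecture predicts that the coinvariants of $X'(K_\phi)$ are finite when $K_\phi$ is the cyclotomic $\Z_p$-extension.
For other $\Z_p$-extensions they can be infinite (see \cite{Ki}).

\begin{cor}\label{GK}
The $\Gal(K_\phi/K)$-coinvariants of $X'(K_\phi)$ are finite for all $\phi$ in a nonempty Zariski open subset of $\Hom(\Gamma,\Q_p)$.
\end{cor}

\pf
These coinvariants are $\Gal(M/K_\phi)$, where $M$ is the maximal subfield of $L'_{K_\phi}$ abelian over $K$.
As in the proof of Lemma \ref{coinv}, they are finite if the groups $D_v\cap\mathrm{Ker}(\phi)$ generate a module of rank $d-1$.
This is the case if the vectors $\phi(x)y-\phi(y)x$, for $v\in S$ and $x,y\in D_v$, span a space of dimension $d-1$.
The latter condition is Zariski open.

Let $\phi\neq0$ vanish on $W$.
Then $\phi(D_v)\neq0$, so the vectors attached to $v$ span $\Q_p\otimes(D_v\cap\mathrm{Ker}(\phi))$.
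The sum of these spaces contains $x_3,\dots,x_d$, and it has a nonzero image in $\Q_p\otimes\Gamma'$.
So $\phi$ satisfies the condition.
\epf

\section{The characteristic ideal versus the augmentation ideal.}

We first show that $X$ is large at $I$.
The use of $\bigwedge^2\Gamma$ for such a purpose is classical in central class field theory.
See \cite[Appendix A.3]{Ya} for the case where $p$ splits completely.

\begin{lm}\label{large}
The $\Z_p$-rank of $X/IX$ is at least $n^2/10$.
\end{lm}

\pf
Set $\delta:=d-1-n/2\geq0$.
If $\cG$ has $g$ minimal generators, then it has a presentation with $g-1-n/2$ relations (see \cite[\S10.7]{NSW}).
Since $\cG^{\mathrm{ab}}$ has rank $d$, the rank of $H_2(\cG,\Z_p)$ is at most $(g-1-n/2)-(g-d)=\delta$.
Let $\mathcal N$ be the kernel of $\cG\to\Gamma$.
We set $\overline{\cG}:=\cG/[\mathcal N,\cG]$ and $Y:=\mathcal N/[\mathcal N,\cG]$.
The exact sequence
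\[H_2(\cG,\Z_p)\longrightarrow{\textstyle\bigwedge^2}\Gamma\longrightarrow Y\]
shows that the rank of $Y$ is at least $d(d-1)/2-\delta\geq n^2/8$.

For each $v\in S$, we choose a decomposition group $\overline{\cG}_v\subseteq\overline{\cG}$.
It is finitely generated and nilpotent of class at most $2$, and its abelianization has rank at most $n_p+1$.
Its commutator subgroup therefore has rank at most $n_p(n_p+1)/2$.
Hence the rank of $Y\cap\overline{\cG}_v$ is at most $(n_p+1)(n_p+2)/2\leq n_p^2$.

The module $X/IX$ is the quotient of $Y$ by the inertia groups of the primes of $\widetilde K$ above $p$.
Since $Y$ is central in $\overline{\cG}$, each of these lies in one of the $s$ groups $Y\cap\overline{\cG}_v$.
By (\ref{num}), the rank of $X/IX$ is then at least
\[\frac{n^2}{8}-s\,n_p^2=\frac{n^2}{8}-\frac{n^2}{s}\geq\frac{n^2}{10}.\]
\epf

\noindent\textsl{Proof of Theorem \ref{main}.}
Suppose that $\Char(X)\subseteq I$.
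Since $I$ is prime, it contains a prime divisor $P$ of $\Char(X)$.
Then $\bar P$ belongs to the augmentation ideal $I'$ of $\Lambda'$.
Let $\fq\subseteq I'$ be a prime which is minimal over $\bar P$.
Its height is at most one.
By Proposition \ref{descent}, $\fq$ lies in the support of $X'$, and hence so does $I'$.
Then $X'/I'X'$ has positive $\Z_p$-rank, which contradicts Lemma \ref{coinv}.
This proves (i).

Let $X^0$ be the maximal pseudo-null submodule of $X$.
The associated primes of $X/X^0$ have height one, so they divide $\Char(X)$.
By (i), none of them is contained in $I$.
Therefore $X^0$ and $X$ have the same localization at $I$.
So $X^0/IX^0$ and $X/IX$ have the same $\Z_p$-rank, and (ii) follows from Lemma \ref{large}.

Finally, assume the hypotheses of (iii).
Then $X'=0$ by Lemma \ref{coinv}.
If $\Char(X)$ had a prime divisor $P$, then $\bar P$ would not be a unit, and so it would lie in a prime of $\Lambda'$ of height at most one.
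This contradicts Proposition \ref{descent}.
Hence $\Char(X)=\Lambda$, that is, $X$ is pseudo-null.
\epf

\end{document}
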